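\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem*{Remark}{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\numberwithin{equation}{section}

\title{\bf E-normal Subgroups of Hyperbolic Unitary Groups: A Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.} We give a short proof of Preusser's sandwich classification of the subgroups of $U_{2n}(R,\Lambda)$ normalized by $EU_{2n}(R,\Lambda)$, for every quasi-finite form ring $(R,\Lambda)$ and every $n\geq 3$. Noetherian reduction, localization and stable range arguments are replaced by the fact that a module finite algebra is integral. The case $n=3$ needs no separate treatment.

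\medskip\noindent
{\bf 2020 Mathematics Subject Classification:} 20G35, 20H25

\medskip\noindent
{\bf Keywords:} form rings, unitary groups, E-normal subgroups, sandwich classification

\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of R.~Preusser's paper \cite{preusser}. That theorem concerns a form ring $(R,\Lambda)$ with $R$ quasi-finite and an integer $n\geq 3$. It says that for every subgroup $H$ of $U_{2n}(R,\Lambda)$
\begin{equation}\label{main}
\begin{split}
&EU_{2n}(R,\Lambda)\text{ normalizes }H\\
\Leftrightarrow~&EU_{2n}((R,\Lambda),(I,\Gamma))\subseteq H\subseteq CU_{2n}((R,\Lambda),(I,\Gamma))\\
&\text{for exactly one form ideal }(I,\Gamma).
\end{split}
\end{equation}

A.~Bak \cite{bak} obtained \eqref{main} under a condition on the Bass--Serre dimension, and H.~You and X.~Zhou \cite{you-zhou} obtained it for commutative rings. The proof in \cite{preusser} reduces to Noetherian rings and develops a localization theory for quotients of unitary groups. It then extracts an elementary matrix over a semilocal ring by a long case analysis, which draws on \cite{bak} and treats $n=3$ separately. The extension to odd dimensional groups by Bak and Preusser \cite{bak-preusser} takes the same route, and E.~Voronetsky \cite{voronetsky} adapts it to a more general problem in rank at least $4$. A much shorter proof without localization appears in \cite{revisited}, but it requires $R$ to be commutative.

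Our proof covers all quasi-finite rings. The only structure theorem we quote consists of the standard commutator formulas of Bak and N.~Vavilov \cite{bak-vavilov} (Theorem \ref{BV} below), which \cite{preusser} quotes as well. The extraction of elementary matrices, which is the hard part of \cite{preusser}, is carried out in full in 4.1--4.4 and does not depend on these formulas.

Several ingredients are borrowed. Reduction modulo the level is the classical strategy of W.~Klingenberg and H.~Bass, see \cite{bass}. Using a linear relation between matrix entries to move a commutator into a parabolic subgroup goes back to the work of J.~Wilson \cite{wilson} and I.~Golubchik \cite{golubchik73}, see also \cite{stepanov-vavilov}. The versions closest to ours are Preusser's, for unitary groups over commutative rings in \cite{revisited} and for $GL_n$ over noncommutative rings in \cite{reverse}; the latter paper handles almost commutative rings by localization. Lemma \ref{ring} is a variant of Goldie's argument that a Noetherian domain is an Ore domain, and conditions of Noetherian type were applied to the normal structure of $GL_n$ by Golubchik \cite{golubchik95}. Lemmas \ref{level}, \ref{fix}, \ref{zeros} and \ref{defect} are variants of standard facts, and we prove them all. The new step is Theorem \ref{zero}, where Lemma \ref{ring} is applied to the module generated by a relation.

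Section 2 fixes notation. Section 3 collects the definitions and the basic facts on hyperbolic unitary groups. Section 4 proves \eqref{main}, first for subgroups of level zero and then in general.

\section{Notation}

For elements $g,h$ of a group we write ${}^hg:=hgh^{-1}$, $g^h:=h^{-1}gh$ and $[g,h]:=ghg^{-1}h^{-1}$. Thus $[gh,k]={}^g[h,k]\,[g,k]$ and $[g,hk]=[g,h]\,{}^h[g,k]$.

Rings are associative with $1$, and ideals are two-sided. The letter $e$ stands for the identity matrix and $e^{ij}$ for a matrix unit. The entries of a matrix $\sigma$ are $\sigma_{ij}$ and the coordinates of a column $v$ are $v_i$. A matrix over $R$ is called {\it scalar} if it equals $ce$ for some $c$ in the center of $R$. An asterisk denotes a ring element whose value does not matter.

\section{Bak's hyperbolic unitary groups}

Our conventions agree with those of \cite{preusser}. Throughout, $n\geq 3$. Matrix indices run through $1,\dots,n,-n,\dots,-1$, and $\epsilon(i)\in\{\pm1\}$ is the sign of $i$.

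\begin{Definition}
Let $R$ be a ring with an involution $x\mapsto\bar x$ and a central element $\lambda$ satisfying $\lambda\bar\lambda=1$. The pair $(R,\Lambda)$ is a {\it form ring} if $\Lambda$ is an additive subgroup of $R$ with $\bar x\Lambda x\subseteq\Lambda$ for all $x\in R$ and
\[\{x-\lambda\bar x\mid x\in R\}\subseteq\Lambda\subseteq\{x\in R\mid x=-\lambda\bar x\}.\]
A {\it form ideal} $(I,\Gamma)$ consists of an ideal $I=\bar I$ and an additive subgroup $\Gamma\subseteq I\cap\Lambda$ such that $\bar x\Gamma x\subseteq\Gamma$ for all $x\in R$, and such that $x-\lambda\bar x\in\Gamma$ and $\bar x\Lambda x\subseteq\Gamma$ for all $x\in I$.
\end{Definition}

\begin{Definition}
A ring is {\it almost commutative} if it is a finitely generated module over its center. The ring $R$ is {\it quasi-finite} if it is a directed union of almost commutative, involution invariant subrings containing $\lambda$.
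\end{Definition}

\begin{Definition}
Let $V:=R^{2n}$ be the right module of columns, with standard basis $e_1,\dots,e_n,e_{-n},\dots,e_{-1}$. For $v,w\in V$ put
\[f(v,w):=\sum_{i=1}^n\bar v_iw_{-i},\qquad h(v,w):=f(v,w)+\lambda\overline{f(w,v)},\qquad |v|:=f(v,v).\]
The {\it hyperbolic unitary group} $G:=U_{2n}(R,\Lambda)$ consists of those $\sigma\in GL_{2n}(R)$ which preserve $h$ and satisfy $|\sigma v|-|v|\in\Lambda$ for all $v\in V$.
\end{Definition}

Since $h(e_i,w)$ is $w_{-i}$ or $\lambda w_{-i}$, every $\sigma\in G$ has the property
\begin{equation}\label{coord}
\sigma e_i=e_i~\Rightarrow~(\sigma w)_{-i}=w_{-i}\text{ for all }w\in V.
\end{equation}

\begin{Definition}
The {\it short} and {\it long root elements} of $G$ are
\begin{align*}
T_{ij}(x)&:=e+xe^{ij}-\lambda^{(\epsilon(j)-\epsilon(i))/2}\bar xe^{-j,-i}&&(i\neq\pm j,~x\in R),\\
T_{i,-i}(z)&:=e+ze^{i,-i}&&(z\in\lambda^{-(\epsilon(i)+1)/2}\Lambda).
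\end{align*}
For $y\in\Lambda$ we abbreviate $L_i(y):=T_{i,-i}(\lambda^{-(\epsilon(i)+1)/2}y)$. The root elements generate the {\it elementary subgroup} $E:=EU_{2n}(R,\Lambda)$. A subgroup of $G$ is {\it E-normal} if $E$ normalizes it.
\end{Definition}

Matrix multiplication gives the usual relations. In (R4)--(R6) the indices $i,j,k$ have distinct absolute values.
\begin{align*}
T_{ij}(x)&=T_{-j,-i}(-\lambda^{(\epsilon(j)-\epsilon(i))/2}\bar x),\tag{R1}\\
T_{ij}(x)T_{ij}(y)&=T_{ij}(x+y),\tag{R2}\\
[T_{ij}(x),T_{kl}(y)]&=e\quad\text{if }k\neq j,-i\text{ and }l\neq i,-j,\tag{R3}\\
[T_{ij}(x),T_{jk}(y)]&=T_{ik}(xy),\tag{R4}\\
[T_{ij}(x),T_{j,-i}(y)]&=T_{i,-i}(xy-\lambda^{-\epsilon(i)}\bar y\bar x),\tag{R5}\\
[L_i(y),T_{-i,j}(x)]&=T_{ij}(\lambda^{-(\epsilon(i)+1)/2}yx)\,L_{-j}(-\bar xyx).\tag{R6}
\end{align*}

\begin{Definition}
A form ideal $(I,\Gamma)$ determines three subgroups of $G$.
\begin{enumerate}[(1)]
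\item The {\it relative elementary subgroup} $E(I,\Gamma):=EU_{2n}((R,\Lambda),(I,\Gamma))$ is the normal closure in $E$ of the elements $T_{ij}(x)$ and $L_i(y)$ with $i\neq\pm j$, $x\in I$ and $y\in\Gamma$.
\item The {\it principal congruence subgroup} $G(I,\Gamma):=U_{2n}((R,\Lambda),(I,\Gamma))$ consists of the $\sigma\in G$ with $\sigma\equiv e\bmod I$ and $|\sigma v|-|v|\in\Gamma$ for all $v\in V$. It is normal in $G$; this result of Bak is recovered in Lemma \ref{defect}.
\item The {\it full congruence subgroup} $C(I,\Gamma):=CU_{2n}((R,\Lambda),(I,\Gamma))$ consists of the $\sigma\in G$ with $[\sigma,G]\subseteq G(I,\Gamma)$.
\end{enumerate}
\end{Definition}

\begin{Lemma}\label{level}
Let $H$ be E-normal. There is a form ideal $(I,\Gamma)$, called the {\rm level} of $H$, such that for all $i\neq\pm j$
\[I=\{x\in R\mid T_{ij}(x)\in H\}\quad\text{and}\quad\Gamma=\{y\in\Lambda\mid L_i(y)\in H\}.\]
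In particular, it is the largest form ideal with $E(I,\Gamma)\subseteq H$.
\end{Lemma}

\begin{proof}
Call the additive groups on the right $I_{ij}$ and $\Gamma_i$, and let $k\neq\pm i,\pm j$. By (R4), $I_{ij}R\subseteq I_{ik}$ and $RI_{ij}\subseteq I_{kj}$. As $n\geq3$, such changes of one index lead from any pair $(i,j)$ to any other. So all $I_{ij}$ equal one ideal $I$, and $\bar I=I$ by (R1).

Let $y\in\Gamma_i$ and $x\in R$. Then the right side of (R6) lies in $H$. Its commutator with $T_{ki}(1)$ shows that $yx\in I$, and then (R6) gives $\bar xyx\in\Gamma_{-j}$. So all $\Gamma_i$ equal one group $\Gamma\subseteq I\cap\Lambda$, and $\bar x\Gamma x\subseteq\Gamma$. Finally, for $x\in I$ we get $x-\lambda\bar x\in\Gamma$ from (R5) with $i=-1$, $y=1$, and $\bar x\Lambda x\subseteq\Gamma$ from (R6).
\end{proof}

\begin{Theorem}[Bak--Vavilov]\label{BV}
Let $R$ be quasi-finite and $(I,\Gamma)$ a form ideal. Then $E(I,\Gamma)$ is normal in $G$, and
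\[[G(I,\Gamma),E]=[E(I,\Gamma),E]=E(I,\Gamma).\]
In particular, $E=E(R,\Lambda)$ is perfect and normal in $G$.
\end{Theorem}

\begin{proof}
For almost commutative rings this is \cite[Theorem 1.1 and Lemma 5.2]{bak-vavilov}. In general, each instance of the required inclusions involves finitely many elements of $R$. They lie in an almost commutative, involution invariant subring $R'$ containing $\lambda$. Apply the quoted result to the form ideal $(I\cap R',\Gamma\cap R')$ of $(R',\Lambda\cap R')$.
\end{proof}

\section{Sandwich classification for hyperbolic unitary groups}

We first outline the argument. Suppose that $H$ is E-normal of level $(0,0)$, and let $v$ be the first column of some $\sigma\in H$. Lemmas \ref{fix} and \ref{zeros} show that $\sigma$ is scalar as soon as $v_2=v_3=0$. In Theorem \ref{zero} we prove that $x_1v_1+x_2v_2=0$ is possible only for $x_1=0$. By Lemma \ref{ring} this forces $v_2=0$, and $v_3=0$ by symmetry. For a subgroup of arbitrary level $(I,\Gamma)$, Lemmas \ref{defect} and \ref{reduce} allow us to apply this over $R/I$ and take care of $\Gamma$.

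The extraction uses just one property of the ring:
\begin{equation}\label{F}
\text{for all }a,b\in R\text{ there is a }k\geq1\text{ such that }ba^k\in Rb+Rba+\dots+Rba^{k-1}.
\end{equation}
Quasi-finite rings have this property. Indeed, $a$ and $b$ lie in a subring which is module finite over its center. By the Cayley--Hamilton theorem $a^k=\sum_{i<k}c_ia^i$ with all $c_i$ in that center, and hence $ba^k=\sum_{i<k}c_iba^i$. Note also that \eqref{F} passes to quotient rings.

\begin{Lemma}\label{ring}
Let $R$ satisfy \eqref{F}, let $M$ be a right $R$-module and let $a,b\in R$. Suppose that $ma+m'b=0$ with $m,m'\in M$ always implies $m=0$. Then $Mb=0$.
\end{Lemma}

\begin{proof}
Let $m\in M$. By \eqref{F} there is a relation $mba^k+\sum_{0\leq i<k}m_iba^i=0$ with $m_i\in M$. Choose such a relation with $k\geq0$ minimal. If $k>0$, it reads
\[\Big(mba^{k-1}+\sum_{1\leq i<k}m_iba^{i-1}\Big)a+m_0b=0.\]
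The bracket then vanishes, contrary to minimality. So $k=0$, which means $mb=0$.
\end{proof}

The next two lemmas hold over any form ring.

\begin{Lemma}\label{fix}
Let $H$ be E-normal of level $(0,0)$. If $\sigma\in H$ fixes some $e_i$, then $\sigma=e$.
\end{Lemma}

\begin{proof}
Let $Q$ be the group of all $\rho\in G$ which fix $e_i$ and satisfy $\rho w-w\in e_iR$ whenever $w_{-i}=0$. It contains all $T_{ij}(x)$. Every $\rho\in Q$ can be written as
\begin{equation}\label{Q}
\rho=\Big(\prod_{j\neq\pm i}T_{ij}(\rho_{ij})\Big)L_i(*),
\end{equation}
with the product in any prescribed order. To see this, call the product $\pi$. Then $\pi^{-1}\rho$ fixes all $e_j$ with $j\neq-i$, so it has the form $e+ze^{i,-i}$ by \eqref{coord}. The condition $|e_{-i}+e_iz|\in\Lambda$ says that it is a long root element.

We claim that $H\cap Q=\{e\}$. Let $\rho\in H\cap Q$, $j\neq\pm i$ and $k\neq\pm i,\pm j$. All factors in \eqref{Q} other than $T_{i,-k}(\rho_{i,-k})$ and $T_{ij}(\rho_{ij})$ commute with $T_{jk}(1)$. Putting these two first, we obtain from (R1)--(R5)
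\[[\rho,T_{jk}(1)]=T_{ik}(\rho_{ij})L_i(*)T_{i,-j}(*).\]
The last two factors commute with $T_{k,-j}(1)$. Hence $H$ contains
\[[[\rho,T_{jk}(1)],T_{k,-j}(1)]=T_{i,-j}(\rho_{ij}),\]
and so $\rho_{ij}=0$. Thus $\rho=L_i(*)$, and $\rho=e$ because the level is $(0,0)$.

By \eqref{coord}, $\sigma$ normalizes $Q$ and $\sigma_{-i,-i}=1$. Therefore $[\sigma,Q]\subseteq H\cap Q=\{e\}$. For $j\neq\pm i$ the element $t:=T_{j,-i}(1)$ lies in $Q$ by (R1), so
\[\sigma e_j=\sigma(t-e)e_{-i}=(t-e)\sigma e_{-i}\in e_j+e_iR.\]
This shows that $\sigma\in H\cap Q=\{e\}$.
\end{proof}

\begin{Lemma}\label{zeros}
Let $H$ be E-normal of level $(0,0)$. If $\sigma\in H$ and $\sigma_{21}=\sigma_{31}=0$, then $\sigma$ is scalar.
\end{Lemma}

\begin{proof}
Call a pair $\{i,j\}$ with $i\neq\pm j$ {\it good} if $\sigma$ commutes with $T_{i,-j}(x)$ for all $x\in R$. By (R1) this is symmetric in $i$ and $j$. We make two observations.
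\begin{enumerate}[(a)]
\item If $\sigma_{-i,k}=\sigma_{-j,k}=0$ for some $k\neq-i,-j$, then $\{i,j\}$ is good. Indeed, $t:=T_{i,-j}(x)$ fixes $e_k$ and $\sigma e_k$. So $\sigma^{-1}t^{-1}\sigma t\in H$ fixes $e_k$, and Lemma \ref{fix} applies.
\item If $\{i,j\}$ is good, then $\sigma e_i=(T_{i,-j}(1)-e)\sigma e_{-j}\in e_iR+e_jR$.
\end{enumerate}
Suppose that $\{i,j\}$ is good. By (b), and (a) with $k=i$, the pairs $\{i,l\}$ with $l\neq\pm i,\pm j$ are good. Repeating the step shows that $\{i,-j\}$ is good. So every pair that meets a good pair is good. Since $\{-2,-3\}$ is good by (a), all pairs are good.

Now (b), applied to $\{i,j\}$ and $\{i,-j\}$, shows that $\sigma$ is diagonal. As $\sigma$ commutes with $T_{ij}(x)$, we have $\sigma_{ii}x=x\sigma_{jj}$ for all $x\in R$ and $i\neq\pm j$. So $\sigma$ is scalar.
\end{proof}

\begin{Theorem}\label{zero}
Let $R$ satisfy \eqref{F} and let $H$ be E-normal of level $(0,0)$. Then every $\sigma\in H$ is scalar.
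\end{Theorem}

\begin{proof}
Put $v:=\sigma e_1$. It suffices to show that for $x_1,x_2\in R$
\begin{equation}\label{claim}
x_1v_1+x_2v_2=0~\Rightarrow~x_1=0.
\end{equation}
For then Lemma \ref{ring} with $M=R$ gives $v_2=0$, the same argument with the indices $2$ and $3$ exchanged gives $v_3=0$, and Lemma \ref{zeros} applies.

So let $x_1v_1+x_2v_2=0$. Put $u:=(\bar x_1,\bar x_2)^t\in R^2$ and $M:=uR$. We first prove that for $y_1,y_2,y_3\in R$
\begin{equation}\label{key}
u(y_1v_1+y_2v_2+y_3v_3)=0~\Rightarrow~\bar x_2y_1=\lambda\bar y_2x_1\text{ and }\bar y_3x_1=0.
\end{equation}
Set $x_3:=0$ and $s_{ij}:=\bar x_iy_j-\lambda\bar y_ix_j$ for $1\leq i,j\leq3$. Then $s_{ji}=-\lambda\bar s_{ij}$ and $s_{ii}\in\Lambda$, so
\[\tau:=e+\sum_{i,j=1}^3s_{ij}e^{-i,j}=\prod_{1\leq i\leq j\leq3}T_{-i,j}(s_{ij})\in E.\]
We have $\tau v=v$, because
\[\sum_js_{ij}v_j=\bar x_i\sum_jy_jv_j-\lambda\bar y_i\sum_jx_jv_j=0.\]
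Hence the first column of $\tau\sigma^{-1}\tau^{-1}\sigma\in H$ is $\tau e_1=e_1+\sum_{i=1}^3e_{-i}s_{i1}$. Its coordinates $2$ and $3$ vanish, so this element of $H$ is scalar by Lemma \ref{zeros}. Thus $s_{21}=s_{31}=0$, which is \eqref{key}.

If $Mv_3=0$, then \eqref{key} with $(y_1,y_2,y_3)=(0,0,1)$ gives $x_1=0$, as required. We now deduce $Mv_3=0$ from Lemma \ref{ring}.

\medskip\noindent
\underline{case 1} Suppose that $x_2=0$. If $(uy_2)v_2+(uy_3)v_3=0$, then $\bar y_2x_1=0$ by \eqref{key}, that is, $uy_2=0$. Lemma \ref{ring} with $(a,b)=(v_2,v_3)$ gives $Mv_3=0$. This settles \eqref{claim} for $x_2=0$. In other words, $zv_1=0$ implies $z=0$ for every $z\in R$.

\medskip\noindent
\underline{case 2} Let $x_2$ be arbitrary. If $(uy_1)v_1+(uy_3)v_3=0$, then $\bar x_2y_1=0$ by \eqref{key}. Hence $\bar y_1x_1v_1=-\bar y_1x_2v_2=0$, and $\bar y_1x_1=0$ by case 1. So $uy_1=0$. Lemma \ref{ring} with $(a,b)=(v_1,v_3)$ gives $Mv_3=0$.
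\end{proof}

We turn to arbitrary levels. Given a form ideal $(I,\Gamma)$, put
\[K:=\{\rho\in G\mid\rho\equiv e\bmod I\}\quad\text{and}\quad N:=G(I,\Gamma).\]
For $\sigma\in G$ define
\[d_\sigma:V\rightarrow\Lambda/\Gamma,\qquad d_\sigma(v):=|\sigma v|-|v|+\Gamma.\]
Thus $N=\{\rho\in K\mid d_\rho=0\}$. The next two lemmas again hold over any form ring.

\begin{Lemma}\label{defect}
Let $\rho\in K$ and $\sigma\in G$. Then $d_\rho$ is additive, and
\[d_{\sigma\rho}=d_\sigma+d_\rho,\qquad d_{\rho^\sigma}=d_\rho\circ\sigma,\qquad d_{[\sigma,\rho]}=d_\rho\circ(\sigma^{-1}-e).\]
In particular, $\rho\mapsto d_\rho$ is a homomorphism on $K$ with kernel $N$, and $N$ is normal in $G$.
\end{Lemma}

\begin{proof}
Put $g(v,w):=f(\sigma v,\sigma w)-f(v,w)$. Since $\sigma$ preserves $h$, we have $g(w,v)=-\lambda\overline{g(v,w)}$. So if $g(v,w)\in I$, then $g(v,w)+g(w,v)\in\Gamma$ and hence
\[d_\sigma(v+w)=d_\sigma(v)+d_\sigma(w).\]
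For $\sigma\in K$ this applies to all $v,w$, which proves additivity. For arbitrary $\sigma$ it applies to $w=e_jx$ with $x\in I$, and then $d_\sigma(w)=\bar x|\sigma e_j|x+\Gamma=0$. So $d_\sigma(v)$ depends only on $v$ modulo $I$.

By definition, $d_{\sigma\tau}=d_\sigma\circ\tau+d_\tau$ for all $\sigma,\tau\in G$. Since $\rho v\equiv v\bmod I$, the first formula follows. The equality $\rho\sigma=\sigma\rho^\sigma$ now gives $d_\rho\circ\sigma+d_\sigma=d_\sigma+d_{\rho^\sigma}$, which is the second formula. The third follows from $[\sigma,\rho]=\rho^{\sigma^{-1}}\rho^{-1}$ and the additivity of $d_\rho$.
\end{proof}

\begin{Lemma}\label{reduce}
Let $H$ be E-normal of level $(I,\Gamma)$, and suppose that $N\subseteq H$. Then
\begin{enumerate}[\rm(1)]
\item $T_{23}(x)\in HK$ implies $x\in I$, and
\item $H\cap K=N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Write $T_{23}(x)=\sigma\rho$ with $\sigma\in H$ and $\rho\in K$, and put $\rho':=[T_{32}(1),[T_{12}(1),\rho]]$. By Lemma \ref{defect},
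\[d_{\rho'}=d_\rho\circ(e^{12}-e^{-2,-1})(e^{32}-e^{-2,-3})=0.\]
So $\rho'\in N\subseteq H$. The elements $\rho$ and $T_{23}(x)$ have the same image in the group $HE/H$. Therefore $H$ also contains $[T_{32}(1),[T_{12}(1),T_{23}(x)]]=T_{12}(-x)$, and $x\in I$.

(2) Let $\rho\in H\cap K$. Put $y:=|\rho e_1|\in I\cap\Lambda$ and $\rho':=[T_{23}(1),[T_{12}(1),\rho]]\in H\cap K$. This time
\[d_{\rho'}=d_\rho\circ(e^{12}-e^{-2,-1})(e^{23}-e^{-3,-2})=d_\rho\circ e^{13},\]
so $d_{\rho'}(v)=\bar v_3yv_3+\Gamma=d_{T_{-3,3}(y)}(v)$ for all $v$. As $T_{-3,3}(y)\in K$, it follows that $T_{-3,3}(y)\in\rho'N\subseteq H$. Thus $y\in\Gamma$, that is, $d_\rho(e_1)=0$.

Let $W$ be the set of vectors on which all $d_\rho$ with $\rho\in H\cap K$ vanish. It contains $e_1$, and by Lemma \ref{defect} it is an $E$-invariant additive subgroup of $V$. Since $(T_{ij}(x)-e)e_j=e_ix$ for $i\neq\pm j$, we get $W=V$. Hence $H\cap K=N$.
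\end{proof}

\begin{Theorem}\label{sct}
Suppose that $R$ is quasi-finite and $n\geq3$. A subgroup $H$ of $U_{2n}(R,\Lambda)$ is E-normal if and only if there is a form ideal $(I,\Gamma)$ with
\begin{equation}\label{sandwich}
EU_{2n}((R,\Lambda),(I,\Gamma))\subseteq H\subseteq CU_{2n}((R,\Lambda),(I,\Gamma)).
\end{equation}
This form ideal is unique: it is the level of $H$.
\end{Theorem}

\begin{proof}
$\Rightarrow$: Let $(I,\Gamma)$ be the level of $H$, and let $K$ and $N$ be as above. We have $E(I,\Gamma)\subseteq H$ and must show that $[H,G]\subseteq N$.

By Theorem \ref{BV}, $[N,E]\subseteq H$, and hence $[HN,E]\subseteq H$. If $(I',\Gamma')$ is the level of the E-normal subgroup $HN$, then $E(I',\Gamma')=[E(I',\Gamma'),E]\subseteq H$. So $HN$ has the same level as $H$, and we may assume that $N\subseteq H$.

We claim that $[H,G]\subseteq K$. This is clear if $I=R$. Otherwise consider the image of $H$ in $U_{2n}(R/I,(\Lambda+I)/I)$. It is E-normal because root elements lift, and it has level $(0,0)$ by Lemmas \ref{level} and \ref{reduce}(1). The ring $R/I$ satisfies \eqref{F}. So the image consists of scalar matrices by Theorem \ref{zero}, which proves the claim.

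By Lemma \ref{reduce}(2) we now have $[H,E]\subseteq H\cap K=N$. Thus $H$ lies in the group $Z:=\{\sigma\in G\mid[\sigma,E]\subseteq N\}$, which is normal in $G$ because $E$ and $N$ are. It follows that $[H,G]\subseteq Z\cap K$. For $\rho\in Z\cap K$, $x\in R$ and $i\neq\pm j$, Lemma \ref{defect} gives
\[d_\rho(e_ix)=d_{[T_{ij}(-x),\rho]}(e_j)=0.\]
So $d_\rho=0$ by additivity, and $\rho\in N$. Hence $[H,G]\subseteq N$.

\medskip\noindent
$\Leftarrow$: Assume \eqref{sandwich}. Then $[[H,E],E]\subseteq[G(I,\Gamma),E]=E(I,\Gamma)$. As $E$ is perfect and $E(I,\Gamma)$ is normal in $G$, the three subgroups lemma yields
\[[H,E]=[H,[E,E]]\subseteq E(I,\Gamma)\subseteq H.\]

\noindent
\underline{uniqueness} Assume \eqref{sandwich}, and let $(I',\Gamma')$ be the level of $H$. Then $I\subseteq I'$ and $\Gamma\subseteq\Gamma'$. On the other hand,
\[E(I',\Gamma')=[E(I',\Gamma'),E]\subseteq[H,E]\subseteq G(I,\Gamma).\]
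For $x\in I'$ this gives $T_{12}(x)\equiv e\bmod I$, so $x\in I$. For $y\in\Gamma'$ it gives $y=|T_{-1,1}(y)e_1|\in\Gamma$. Hence $(I,\Gamma)=(I',\Gamma')$.
\end{proof}

\begin{Remark}
Property \eqref{F} also holds for Noetherian rings and for rings integral over their center, so Theorem \ref{zero} applies to them. The proof of Theorem \ref{sct} works for every form ring which satisfies \eqref{F} and the conclusion of Theorem \ref{BV}.
\end{Remark}

\end{document}
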